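\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\vol}{\mathrm{vol}}

\title{The Round Complexity of Subgraph Listing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of listing all copies of a fixed connected graph $H$ in an $n$-node network, in the CONGEST model. Tight bounds were known for cliques, where $K_p$ takes $\tilde\Theta(n^{1-2/p})$ rounds (Censor-Hillel et al., SODA 2021), and for a few small patterns. We determine the randomized round complexity of \emph{every} pattern, up to polylogarithmic factors. If $H$ is a threshold graph with fractional vertex cover number $\tau$, the complexity is $\tilde\Theta(n^{1-1/\tau})$. If $H$ has two edges at distance at least three, it is $\Theta(n^2/\log n)$. In all other cases it is $\tilde\Theta(n)$. Thus the patterns with an exponent below $1$ are exactly the threshold graphs, and no exponent lies strictly between $1$ and $2$. The sublinear algorithm is built on the color coding that Pagh and Silvestri used for triangles in external memory, with the bandwidth of a node in the role of the memory.
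\end{abstract}

\section{Introduction}

Much of what one wants to know about a network is expressed by its small subgraphs: communities show up as cliques, and redundant routes as short cycles. When the network is itself the computer, the basic task is \emph{subgraph listing}. A connected pattern $H$ is fixed, and each copy of $H$ must be reported by at least one node. In the CONGEST model a link carries $O(\log n)$ bits per round. The edges of the input thus play two parts: they are the data to be moved, and they are the only links over which it can move.

An example shows how these parts interact. Let $H$ be the path on four vertices, and suppose that the network contains two large stars whose centers are joined by a bridge. Any two leaves on opposite sides lie on a common copy of $H$. So one side must learn all the leaves of the other, and all of this information crosses the bridge. Now add to the path an edge that closes a triangle. The result is the \emph{paw}, a triangle with a pendant edge. A paw has more edges to bring together, but it also guarantees more links around each copy. We will see that the path needs about $n$ rounds, while the paw needs about $\sqrt n$.

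A series of papers has settled the complexity of listing cliques. To our knowledge, the problem for a general pattern has remained open, including the question of which patterns admit sublinear algorithms. We answer it with three results.
\begin{itemize}
\item Every connected threshold graph can be listed in $\tO(n^{1-1/\tau})$ rounds, where $\tau$ is its fractional vertex cover number.
\item Every pattern whose edges are pairwise at distance at most two can be listed in $\tO(n)$ rounds.
\item These bounds are optimal up to polylogarithmic factors, the second one for all patterns not covered by the first. For the remaining patterns, one cannot do asymptotically better than to broadcast the adjacency matrix.
\end{itemize}

\subsection{State of the art}

We refer to Censor-Hillel~\cite{Survey} for a survey of distributed subgraph finding. If all pairs of nodes can communicate, any pattern with $p$ vertices can be listed in $\tO(n^{1-2/p})$ rounds, as shown by Dolev, Lenzen and Peled~\cite{DLP}. In CONGEST, Izumi and Le Gall~\cite{IL} gave the first sublinear algorithm for triangles. They also proved a $\tilde\Omega(n^{1/3})$ lower bound, as did Pandurangan, Robinson and Scquizzato~\cite{PRS}. Chang, Pettie, Saranurak and Zhang~\cite{CPSZ} matched this bound by decomposing the network into expanders.

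Larger cliques are harder, because an expander has to import edges that do not touch it. Eden et al.~\cite{EFFKO} obtained sublinear bounds for $K_4$ and $K_5$, and Censor-Hillel, Le Gall and Leitersdorf~\cite{CLL} for all cliques. The work closest to ours is that of Censor-Hillel, Chang, Le Gall and Leitersdorf~\cite{CCLL}. It lists $K_p$ in $\tO(n^{1-2/p})$ rounds, which matches the lower bound of Fischer et al.~\cite{FGKO}. A deterministic version appears in~\cite{CLV}.

The other tight bounds that we know concern particular small patterns. Cycles of length four and five take $\tilde\Theta(n)$ rounds~\cite{DKO,EFFKO}, and induced diamonds take $\tilde\Theta(\sqrt n)$ rounds~\cite{LM}. Deciding whether \emph{some} copy exists is a different problem: it takes $O(1)$ rounds for trees~\cite{Notes}, and $n^{2-\Omega(1/p)}$ rounds for every pattern~\cite{EFFKO}.

In external memory, Pagh and Silvestri~\cite{PS} enumerate triangles optimally by \emph{color coding}. They deal with high-degree vertices separately, color the others at random, and solve one subproblem per combination of colors. The number of colors is chosen so that a subproblem is expected to fit in memory. Deng and Tao~\cite{DT} obtain optimal bounds for all patterns in that model. Using a different number of colors for each pattern vertex is standard in parallel join processing~\cite{AU}, where these numbers are derived from fractional vertex covers~\cite{BKS,FFK}. In these models the cost of communication does not depend on the input graph, so the bottlenecks studied here do not arise.

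\subsection{Our results}

Throughout, $H$ is a fixed connected graph with $p\ge2$ vertices. A \emph{fractional vertex cover} of $H$ assigns numbers $f_i\ge0$ to the vertices so that $f_i+f_j\ge1$ for each edge $ij$. The least possible total is denoted by $\tau$, and is a multiple of $1/2$. We call $H$ a \emph{threshold graph}~\cite{CH} if it has no distinct vertices $a,b,x,y$ such that $ab,xy$ are edges and $ax,by$ are not. The \emph{distance} of two edges is the least distance between an endpoint of one and an endpoint of the other.

Our main result is an algorithm for threshold graphs.

\begin{restatable}{thm}{ththreshold}\label{th:threshold}
If $H$ is a connected threshold graph, then $H$ can be listed in $\tO(n^{1-1/\tau})$ rounds with high probability.
\end{restatable}

For $K_p$ we have $\tau=p/2$, which recovers the bound of~\cite{CCLL}. The paw takes $\tO(\sqrt n)$ rounds, and so does any number of triangles on a common edge. A clique $K_k$, $k\geq3$, with one or more pendant edges at one vertex takes $\tO(n^{1-2/(k+1)})$ rounds. The second algorithm applies to a much larger class.

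\begin{restatable}{thm}{thlinear}\label{th:linear}
If every two edges of $H$ are at distance at most two, then $H$ can be listed in $\tO(n)$ rounds with high probability.
\end{restatable}

Any pattern can be listed in $O(n^2/\log n)$ rounds by pipelined flooding of the adjacency matrix. The next theorem shows that one of these three algorithms is always optimal, up to polylogarithmic factors.

\begin{restatable}{thm}{thlower}\label{th:lower}
An algorithm that lists $H$ with probability at least $2/3$ needs
\begin{enumerate}
\item[(i)] $\Omega(n^{1-1/\tau}/\log n)$ rounds if $\tau>1$;
\item[(ii)] $\Omega(n/\log n)$ rounds if $H$ is not a threshold graph;
\item[(iii)] $\Omega(n^2/\log n)$ rounds if $H$ has two edges at distance at least three.
\end{enumerate}
\end{restatable}

For instance, cycles of length four to seven are linear, and all longer cycles are quadratic. Paths on four or five vertices are linear, and all longer paths are quadratic.

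We build on several known ideas. The use of expanders comes from~\cite{CPSZ}, and the phases of decreasing out-degree from~\cite{CLL}. The division of outside vertices into heavy and light ones, and the postponement of vertices with many light neighbors, come from~\cite{EFFKO,CLL,CCLL}. Two obstacles appear when we leave cliques. First, a vertex of low degree can list all cliques that contain it and then be deleted, which is false for other patterns. A dense cluster may therefore be incident to far more edges than it contains. We turn these edges into extra bandwidth for a few nodes, and apply color coding with fewer and larger subproblems (Lemma~\ref{lem:gather}). Second, some edges of a copy may be out of reach of the cluster. We show that this is rare when $\tau\ge3$, and give a separate algorithm for $\tau<3$.

We begin in Section~\ref{sec:linear} with the linear algorithm, which is the simplest. Sections~\ref{sec:threshold} and~\ref{sec:small} prove Theorem~\ref{th:threshold}, Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:concl} lists some questions that remain.

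\subsection{Preliminaries}\label{sec:prelim}

The network is a connected simple graph $G$ on the vertex set $V=\{1,\dots,n\}$. A node knows $n$, its own name and the names of its neighbors. In each round it may send one \emph{word} of $O(\log n)$ bits to each neighbor. Local computation is free. A \emph{copy} of $H$ is a subgraph of $G$ isomorphic to $H$, not necessarily induced. An algorithm \emph{lists} $H$ if the union of the outputs of the nodes is the set of all copies.

In our algorithms each node finally outputs all copies formed by the edges it has seen. So we call a copy \emph{found} once a single node knows all of its edges. The algorithms do not use that $G$ is connected, and can be run on a subgraph. Each step gets a fixed budget of rounds, which keeps the nodes synchronized.

We assume that $n$ is large, and let $\tO$ hide factors polylogarithmic in $n$. All constants may depend on $H$. High probability means $1-n^{-c}$ for any desired constant $c$. All bounds on random loads below hold with high probability, and follow from the next standard fact.

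\begin{lemma}[Chernoff bound; see~\cite{SSS}]\label{lem:chernoff}
Let $Y$ be a sum of random variables with values in $[0,b]$ that are independent, or $k$-wise independent for a sufficiently large $k=O(\log n)$. Then $Y=O(\mathbb E[Y]+b\log n)$ with high probability.
\end{lemma}

We use two facts on threshold graphs. A vertex is \emph{dominating} if it is adjacent to all other vertices.

\begin{lemma}\label{lem:thr}
A connected threshold graph has a dominating vertex. Moreover, for any two disjoint edges, some endpoint of one is adjacent to both endpoints of the other.
\end{lemma}
\begin{proof}
The first claim is classical~\cite{CH}. For disjoint edges $ab$ and $xy$, the definition gives one of the edges $ax,by$ and one of the edges $ay,bx$. In all four cases these two edges share a vertex, which is as required.
\end{proof}

Fix $\eta=1/100$. The next lemma combines the expander decomposition of~\cite{CPSZ} with the routing scheme of Ghaffari, Kuhn and Su~\cite{GKS}. The numbering, and the trade-off between preprocessing and routing time, are also from~\cite{CPSZ}.

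\begin{lemma}[\cite{CPSZ,GKS}]\label{lem:expander}
Let $F$ be a set of edges of $G$. In $\tO(n^{1/3})$ rounds one can partition $V$ into \emph{clusters} such that the following holds with high probability.
\begin{enumerate}
\item At most $\eta|F|$ edges of $F$ join different clusters.
\item Each cluster $X$, with the edges of $F$ inside it, has conductance $1/\mathrm{polylog}\,n$, and hence diameter $\tO(1)$.
\item The vertices of $X$ are numbered in order of $\lfloor\log\deg_X(a)\rfloor$, and they know how many vertices have each value of this quantity.
\item For $k\ge1$, any set of words addressed by these numbers, in which each $a\in X$ sends and receives at most $k\deg_X(a)$ words, can be delivered within $X$ in $\tO(k)$ rounds.
\end{enumerate}
\end{lemma}

Here $\deg_X$ is the degree inside the cluster. We write $\vol(X)=\sum_{a\in X}\deg_X(a)$.

Given a power of two $\delta$, let $A$ be the set of vertices $a\in X$ with $\deg_X(a)\ge\delta$. If $|A|\ge\delta$, we call $A$ a \emph{core}, and the edges of $X$ inside $A$ \emph{core edges}. All other edges of $X$ are \emph{loose}. We orient a loose edge away from an endpoint outside $A$ if it has one, and arbitrarily otherwise. Each vertex is then the tail of fewer than $\delta$ loose edges. Since $\delta|A|\le\vol(X)$,
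\begin{equation}\label{eq:few}
\text{any $\eta\delta$ vertices of a core are incident to at most $\eta\,\vol(X)$ core edges.}
\end{equation}

All our algorithms follow one \emph{peeling scheme}, with a parameter $\theta\ge1$. Let $\ell$ be the least power of two above $2\log n+1$. The scheme maintains a graph $G'$, initially $G$. It runs a \emph{phase} for each $d=2^{\lceil\log n\rceil},2^{\lceil\log n\rceil-1},\dots$ as long as $\delta=d/(2\ell)$ is at least $\theta$. A phase sets $F=E(G')$ and performs $\ell$ \emph{iterations} of the following form.
\begin{enumerate}
\item Apply Lemma~\ref{lem:expander} to $F$. Remove the loose edges from $F$, but keep them in $G'$.
\item Run a \emph{core step} in all cores simultaneously. It \emph{retires} some core edges, which means that they are removed from both $F$ and $G'$.
\end{enumerate}

\begin{lemma}\label{lem:peel}
Suppose that each core step retires all but at most $5\eta\,\vol(X)$ core edges of each cluster $X$. Then $G'$ has at most $nd=2\ell n\delta$ edges during phase $d$, and at the end it has an orientation of out-degree $\tO(\theta)$. The scheme uses $O(\log^2n)$ core steps and $\tO(n^{1/3})$ other rounds.
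\end{lemma}
\begin{proof}
We show that $G'$ has an orientation of out-degree at most $d$ when phase $d$ starts. This is trivial for the first phase. The volumes of the clusters sum to at most $2|F|$, so an iteration leaves at most $11\eta|F|\le|F|/2$ edges in $F$. After $\ell$ iterations $F$ is empty. Every edge still in $G'$ was then loose in some iteration, which gives an orientation of out-degree at most $\ell\delta=d/2$. The scheme stops when $d<2\ell\theta$.
\end{proof}

\section{Listing in linear time}\label{sec:linear}

In this section every two edges of $H$ are at distance at most two. In $\tO(n)$ rounds, a core vertex could receive all of $G'$ through its cluster. The difficulty is to bring the relevant edges into the cluster without overloading the vertices through which they enter.

\subsection{Algorithm overview}

We run the peeling scheme with $\theta=1$. When it ends, $G'$ has $\tO(n)$ edges, and we flood them within each component of $G'$.

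In the core step, degrees and distances refer to $G'$. Let $B(a)$ be the set of vertices within distance two of $a$, and let $\Lambda=2nd/(\eta\delta)=\tO(n)$. Each core $A$ proceeds as follows.
\begin{enumerate}
\item Every vertex sends to its neighbors its adjacency list, together with the degree of each entry.
\item The core assigns vertices to its members. While there is a member $a$, not yet \emph{full}, for which the unassigned vertices of $B(a)$ have total degree at least $\Lambda$, one such $a$ is selected. It is declared full, and is assigned some of these vertices, of total degree between $\Lambda$ and $\Lambda+n$. Afterwards, each unassigned vertex that lies in $B(a)$ for a non-full member $a$ is assigned to one such member.
\item Each member obtains the adjacency lists of the vertices assigned to it, and sends them to a fixed leader in $A$.
\item The core edges without a full endpoint are retired.
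\end{enumerate}

\subsection{Analysis}

\subsubsection{Correctness}
Let $ab$ be retired, and consider a copy of $H$ in $G'$ that contains $ab$. Every edge of the copy has an endpoint in $B(a)\cup B(b)$. All vertices of this set have been assigned, so the leader finds the copy. A copy that never loses an edge is found by the final flooding.

\subsubsection{Round complexity}
\thlinear*
\begin{proof}
The degrees in $G'$ sum to at most $2nd$, and a core assigns each vertex at most once. So it has at most $2nd/\Lambda=\eta\delta$ full members. By~\eqref{eq:few}, Lemma~\ref{lem:peel} applies.

Step 1 takes $O(n)$ rounds. After it, $a$ knows $B(a)$ and the degrees of its elements. Step 2 is coordinated on a breadth-first tree of the cluster, of depth $\tO(1)$. There are at most $n$ selections, and the newly assigned vertices are announced after each. These announcements contain at most $n$ names in total. The last part of step 2 is a pipelined computation of $n$ minima. So step 2 takes $\tO(n)$ rounds.

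In step 3 a member needs lists of total length at most $\Lambda+n$. Each of them is known to the member or to one of its neighbors, so they arrive in $\tO(n)$ rounds. The leader has degree at least $\delta$ in the cluster and receives $O(nd)=\tO(n\delta)$ words. This takes $\tO(n)$ rounds by Lemma~\ref{lem:expander}.

Cores are disjoint, so each edge of $G$ is used by at most two of them, and they can all work simultaneously.
\end{proof}

\section{Listing threshold graphs}\label{sec:threshold}

From now on $H$ is a connected threshold graph. Stars have $\tau=1$ and are listed by their centers without communication. The triangle has $\tau=3/2$ and is covered by~\cite{CPSZ}. Every other connected graph has two disjoint edges, so we assume $\tau\ge2$. Let
\[
T=n^{1-1/\tau}\ge\sqrt n,\qquad \theta=T\log n .
\]
This section proves Theorem~\ref{th:threshold} when $\tau\ge3$ or $H$ has no induced paw.

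\subsection{Algorithm overview}

We run the peeling scheme with parameter $\theta$. At the end, every vertex sends its $\tO(T)$ outgoing edges to all its neighbors. Each copy that remains in $G'$ is then found by its dominating vertex.

Consider a cluster $X$ with core $A$. We divide the bandwidth of $A$ into equal units. A vertex $a\in A$ has $t(a)=2^{\lfloor\log\deg_X(a)\rfloor}/\delta$ \emph{slots}, so that $t(a)\delta\le\deg_X(a)<2t(a)\delta$. The total number $s$ of slots satisfies
\[
T\le\delta\le|A|\le s\le\vol(X)/\delta=\tO(n).
\]
By Lemma~\ref{lem:expander}, slots can be addressed by the numbers $1,\dots,s$, and each slot can send and receive $\tO(T\delta)$ words in $\tO(T)$ rounds. Note that $T\delta\ge T^2\ge n$. Hence any $\tO(n)$ words can be made known to the whole core in $\tO(T)$ rounds: we collect them at one slot, and then repeatedly double the number of slots that know them. In particular, the core can share fully random colorings of $V$.

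Each slot of $a$ has \emph{weight} $\lfloor\deg(a)/t(a)\rfloor\ge\delta$, where the degree is taken in $G'$. The \emph{width} $w\ge\delta$ of the core is the largest integer such that at least $\eta s$ slots have weight at least $w$. A core vertex is \emph{fat} if its slots have weight above $w$, and \emph{thin} otherwise. Fat vertices have fewer than $\eta s$ slots in total. Therefore
\begin{equation}\label{eq:fat}
\sum_{a\text{ thin}}\deg(a)\le2sw,\qquad \sum_{a\text{ fat}}\deg_X(a)\le2\eta\,\vol(X).
\end{equation}
Also $\eta sw\le2|E(G')|$, and so $sw=\tO(n\delta)$.

The core step has four parts.
\begin{enumerate}
\item Collect in the core a set $E_A$ of edges of $G'$, using Lemma~\ref{lem:collect} below. This \emph{marks} a few core vertices, and classifies some vertices outside $A$ as \emph{light}.
\item For each edge of $H$, do the following. Name the vertices of $H$ as $1,\dots,p$ so that this edge is $\{1,2\}$. Let $f$ be an optimal fractional vertex cover, and put
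\[
\beta=\frac sT,\qquad \alpha=\max\Bigl(\beta,\frac{n\delta}{Tw}\Bigr),\qquad
c_i=\begin{cases}\lceil\beta^{f_i}\rceil& i\le2,\\ \lceil\alpha^{f_i}\rceil& i>2.\end{cases}
\]
Choose independent random colorings $\chi_i:V\to\{1,\dots,c_i\}$. A vertex $u$ \emph{fits} $i$ if $i>2$ or $u$ is a thin vertex of $A$. There is one \emph{job} for each color vector $(\gamma_1,\dots,\gamma_p)$. For every edge $ij$ of $H$, it contains the edges $uv\in E_A$ such that $u$ fits $i$, $v$ fits $j$, $\chi_i(u)=\gamma_i$ and $\chi_j(v)=\gamma_j$.
\item Gather each job at one vertex, using Lemma~\ref{lem:gather} below.
\item Retire the core edges whose endpoints are both thin and unmarked. If $H$ has an induced paw, exclude the edges whose endpoints have a common light neighbor.
\end{enumerate}

\subsection{Analysis}

The next three lemmas are reused in Section~\ref{sec:small}. They need only that $T\ge\sqrt n$, that $\delta\ge\theta=T\log n$, and that the cores come from a set of at most $nd$ edges. In each of them, an edge of $G$ is used only by the cores that contain its endpoints, so all cores work simultaneously.

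\subsubsection{Collecting edges}

Let $\Gamma$ be a subgraph of $G$. In the next two lemmas, neighbors and degrees refer to $\Gamma$.

\begin{lemma}\label{lem:push}
Suppose that each vertex $u$ holds a message of $m(u)$ words, and that $\sum_um(u)\le W$ for a known $W$. There is a procedure of $O(\theta)$ rounds in which each core vertex receives at most $W/(\eta\delta)+n$ words, and at most $\eta\delta$ vertices of each core $A$ are declared \emph{full}. Afterwards each vertex $u$ is of one of two kinds with respect to $A$:
\begin{itemize}
\item \emph{heavy}: every word of its message is held by a vertex of $A$;
\item \emph{light}: $u\notin A$, and $u$ has fewer than $m(u)/\theta$ non-full neighbors in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Vertices of $A$ are heavy from the start. We perform $\lceil\theta\rceil$ steps. In each, a vertex $u\notin A$ sends to every non-full neighbor in $A$ a word that it has not yet sent to $A$, for as long as it has such words. Words are tagged with their origin and position. A core vertex declares itself full once it has received $W/(\eta\delta)$ words, and it overshoots by less than $n$. Each word enters $A$ at most once, so at most $\eta\delta$ vertices become full. If $u$ does not finish and has $k$ non-full neighbors in $A$ at the end, then it sent at least $k$ words in every step. Thus $k\theta<m(u)$.
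\end{proof}

\begin{lemma}\label{lem:collect}
Suppose that $\Gamma$ has at most $2nd$ edges. In $\tO(T)$ rounds each core $A$ can obtain a set $E_A$ of edges of $\Gamma$, with each core vertex holding $\tO(T^2)$ of them, and mark at most $2\eta\delta$ of its vertices, so that:
\begin{enumerate}
\item[(a)] a light vertex $u$ lies outside $A$ and has fewer than $\deg(u)/\theta$ unmarked neighbors in $A$;
\item[(b)] $E_A$ contains every edge that has an endpoint which is not light;
\item[(c)] $E_A$ contains every edge between two neighbors of an unmarked vertex of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:push} to the adjacency lists, with $W=4nd$, and mark the full vertices. This gives (a) and (b), and each core vertex holds $\tO(n)$ edges.

There are at most $4nd/\theta$ edges between light vertices and non-full core vertices. We also mark each non-full core vertex that has more than $\theta$ light neighbors. There are at most $4nd/\theta^2=8\ell n\delta/\theta^2\le\eta\delta$ of these, since $\theta^2\ge n\log^2n$. Every unmarked $a\in A$ now sends the list of its light neighbors to each of them, and each replies with the entries adjacent to it. So $a$ learns the at most $\theta^2$ edges among its light neighbors, in $O(\theta)$ rounds. Together with (b) this gives (c).
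\end{proof}

After step 1, each light vertex $u$ also performs the following \emph{exchange}. It sends the list of its unmarked neighbors in $A$ to each of them, and each replies with the entries joined to it by a core edge. By (a) this takes $O(n/\theta)=O(T)$ rounds. Now $u$ knows the core edges among its unmarked neighbors in $A$, and the core vertices have the information needed for step 4.

\subsubsection{Gathering jobs}

A slot can receive only about $T\delta$ words from the cluster. The next lemma concentrates the bandwidth of the core on fewer vertices, each of which receives about $Tw$ words through its other edges. An \emph{item} is a record of $O(1)$ words, and may be held by several vertices.

\begin{lemma}\label{lem:gather}
Let $w\ge\delta$ be an integer such that at least $\eta s$ slots have weight at least $w$, with weights taken in any subgraph of $G$. Suppose that each slot holds $\tO(T\delta)$ items. Let $q=\tO(s\delta/w)$ jobs be given, each a set of $\tO(Tw)$ of these items, and suppose that every core vertex can tell which jobs contain a given item. Then each job can be gathered at one vertex in $\tO(T)$ rounds.
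\end{lemma}
\begin{proof}
\emph{Packing.} Send each item to a slot chosen by a shared $O(\log n)$-wise independent hash function, and remove duplicates. An item has at most $n$ holders, so a slot receives $\tO(T\delta+n)=\tO(T\delta)$ words. There are $\tO(qTw)=\tO(Ts\delta)$ pairs of an item and a job containing it. An item occurs in at most $q=\tO(n)$ of them. So each slot is responsible for $\tO(T\delta)$ pairs.

Give each job $w$ \emph{bins}, and distribute the $qw=\tO(s\delta)$ bins over the slots in round-robin order. For each pair, send the item to a random bin of the job. A bin then has $\tO(T)$ items, and a slot has $\tO(\delta)$ bins. All this takes $\tO(T)$ rounds.

\emph{Choosing the receivers.} Call a slot \emph{wide} if its weight is at least $w$, and let $\sigma\ge\eta s$ be the number of wide slots. Give each wide slot $w$ of the edges at its vertex, using disjoint sets for slots of the same vertex. For $y\in V$, let $g(y)$ be the number of wide slots that have an edge to $y$. Call $y$ \emph{popular} if $g(y)\ge\sigma w/(4n)$. Of the $\sigma w$ edges given out, at most a quarter lead to unpopular vertices. So at least $\sigma/2$ wide slots have at least $w/2$ edges to popular vertices. Assign each job independently to a uniformly random one of these slots. Each slot gets $\tO(1)$ jobs, since $q/\sigma=\tO(1)$.

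\emph{Delivery.} For each of its jobs, a slot issues one request per bin. It sends these $w$ requests over its edges to popular vertices, at most two per edge. A popular vertex $y$ forwards each request to a uniformly random one of its $g(y)$ wide slots. That slot fetches the bin through the cluster, and sends it back along the two edges on which the request came.

Every edge carries $\tO(1)$ requests on the first hop. So $y$ receives $\tO(g(y))$ requests, and every edge carries $\tO(1)$ requests on the second hop too. Hence the bins travel back in $\tO(T)$ rounds.

It remains to bound the number of requests that reach a wide slot $j$. Let $\mu$ be its conditional expectation, given the assignment of the jobs. This is a sum of independent contributions, one for each job. A job has $w$ requests, and each goes to $j$ with probability at most $4n/(\sigma w)$. So a job contributes at most $4n/\sigma$. For each of the $w$ vertices $y$ to which $j$ has an edge, the job sends requests to $y$ with probability at most $2g(y)/\sigma$, and then it contributes at most $2/g(y)$ through $y$. So its expected contribution is at most $4w/\sigma$. By Lemma~\ref{lem:chernoff},
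\[
\mu=O\Bigl(\frac{qw}{\sigma}+\frac{n\log n}{\sigma}\Bigr)=\tO\Bigl(\delta+\frac n\delta\Bigr)=\tO(\delta).
\]
A second application of that lemma shows that $j$ receives $\tO(\delta)$ requests. Each bin is requested once, so fetching the bins takes $\tO(T)$ rounds.
\end{proof}

\subsubsection{Correctness}

\begin{lemma}\label{lem:correct}
Let $ab$ be a core edge with thin and unmarked endpoints, and consider a copy of $H$ in $G'$ that contains $ab$. Either the copy is found in step 3, or it has vertices $x,y$ such that $x$ is light and $a,b,x,y$ induce in the copy a paw with triangle $abx$ and pendant edge $xy$.
\end{lemma}
\begin{proof}
Suppose that all edges of the copy are in $E_A$. Consider the run of step 2 in which $ab$ plays the part of $\{1,2\}$. The copy lies in the job given by the colors of its vertices, and is found.

Otherwise some edge $xy$ of the copy is not in $E_A$. By Lemma~\ref{lem:collect}(b), both $x$ and $y$ are light, so $xy$ is disjoint from $ab$. By Lemma~\ref{lem:collect}(c), neither $a$ nor $b$ is adjacent to both $x$ and $y$. By Lemma~\ref{lem:thr}, one of $x,y$ is adjacent in the copy to both $a$ and $b$, say $x$. Then $y$ is adjacent to neither.
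\end{proof}

The second alternative is impossible for an edge retired in step 4. So an edge is retired only after all copies in $G'$ that contain it have been found.

\subsubsection{Round complexity}

\begin{lemma}\label{lem:color}
Step 2 creates $\tO(s\delta/w)$ jobs, each with $\tO(Tw)$ edges.
\end{lemma}
\begin{proof}
We have $1\le\beta\le\alpha$. Since $sw=\tO(n\delta)$, we also have $\alpha=\tO(n^{1/\tau}\delta/w)$. Using $f_1+f_2\ge1$, the number of jobs in one run is at most
\[
2^p\alpha^{\tau-f_1-f_2}\beta^{f_1+f_2}\le2^p\alpha^{\tau-1}\beta
=\tO\Bigl(T\Bigl(\frac\delta w\Bigr)^{\tau-1}\frac sT\Bigr)=\tO\Bigl(\frac{s\delta}w\Bigr).
\]
The last step uses $\tau\ge2$ and $\delta\le w$.

For an edge $ij$ of $H$, let $R$ be the set of ordered pairs $(u,v)$ with $uv\in E_A$, where $u$ fits $i$ and $v$ fits $j$. A vertex occurs at most $n$ times in each coordinate. Apply Lemma~\ref{lem:chernoff} first to $\chi_i$ and then to $\chi_j$. It shows that each pair of colors receives $O(|R|/(c_ic_j)+n\log n)$ elements of $R$. If $ij$ meets $\{1,2\}$, then $|R|\le2sw$ by~\eqref{eq:fat}, and $c_ic_j\ge\beta$. Otherwise $|R|\le2nd$ and $c_ic_j\ge\alpha$. In both cases $|R|/(c_ic_j)=\tO(Tw)$. Finally, $n\le Tw$.
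\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold} if $\tau\ge3$ or $H$ has no induced paw]
By Lemmas~\ref{lem:collect}, \ref{lem:gather} and~\ref{lem:color}, a core step takes $\tO(T)$ rounds. We check the hypothesis of Lemma~\ref{lem:peel}. By~\eqref{eq:few} and~\eqref{eq:fat}, at most $4\eta\,\vol(X)$ core edges have a marked or fat endpoint. This suffices if $H$ has no induced paw.

Let $\tau\ge3$, so that $\theta^3\ge n^2\log^3n$. By Lemma~\ref{lem:collect}(a), the number of pairs of unmarked core vertices with a common light neighbor is at most
\[
\sum_u\frac{\deg(u)^2}{\theta^2}\le\frac{2n^2d}{\theta^2}=\frac{4\ell n^2\delta}{\theta^2}\le\eta^2\delta^2,
\]
where we used $\delta\ge\theta$. As $\delta^2\le\delta|A|\le\vol(X)$, step 4 excludes at most $\eta\,\vol(X)$ further edges.
\end{proof}

\section{Threshold graphs with a small cover}\label{sec:small}

We are left with the threshold graphs that have an induced paw and $\tau\in\{2,5/2\}$. For these, too many core edges may have a common light neighbor. However, such patterns have very little structure.

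\begin{lemma}\label{lem:paw}
Let $\tau<3$, and let $a,b,x,y$ induce a paw in $H$, with triangle $abx$ and pendant edge $xy$. Then $x$ is dominating, and there is a vertex $v\ne x$ such that every edge other than $ab$ contains $x$ or $v$. If $\tau=2$, we can choose $v\in\{a,b\}$.
\end{lemma}
\begin{proof}
Suppose first that $y$ has a neighbor $v\neq x$. By Lemma~\ref{lem:thr} for $ab$ and $vy$, the vertex $v$ is adjacent to $a$ and $b$. Any four of $a,b,x,y,v$ now span two disjoint edges. A sixth vertex adjacent to one of the five would give three disjoint edges, contradicting $\tau<3$. So $H$ has only these five vertices, and $ab$ is the only edge avoiding $x$ and $v$. One of $x,v$ is dominating, so $xv$ is an edge and $x$ is dominating. The triangle $abx$ and the edge $vy$ show that $\tau\ge5/2$ in this case.

Otherwise $x$ is the only neighbor of $y$, and so $x$ is the dominating vertex. The graph $H-x-y$ has a fractional vertex cover of total at most $\tau-1<2$. Hence its edges form a star or a triangle containing $ab$, and they form a star if $\tau=2$. Let $v$ be the center of the star or the third vertex of the triangle.
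\end{proof}

This leads to the following \emph{pair problem}, with a parameter $1\le\lambda\le n$. Each vertex $z$ holds a message $M(z)$ of at most $\lambda\deg(z)$ words, which includes its set of neighbors $N(z)$. An ordered pair $(z,v)$ of adjacent vertices is \emph{served} if some node knows both $M(z)$ and $N(z)\cap N(v)$. The goal is to serve all pairs.

\begin{lemma}\label{lem:pair}
The pair problem can be solved in $\tO(\sqrt{\lambda n})$ rounds with high probability.
\end{lemma}

In Sections~\ref{sec:pairalg} and~\ref{sec:pairan} we put $T=\sqrt{\lambda n}$ and $\theta=T\log n$. Neighborhoods, degrees and weights refer to $G$.

\subsection{Algorithm overview}\label{sec:pairalg}

We run the peeling scheme, and maintain a set $Z$ of \emph{open} vertices, initially $V$. An open vertex $z$ \emph{records} certain retired edges $vy$ between its neighbors. Such a record belongs to the pairs $(z,v)$ and $(z,y)$. There are three invariants.
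\begin{enumerate}
\item[(I1)] During phase $d$ we have $\sum_{z\in Z}\deg(z)\le nd$.
\item[(I2)] If $(z,v)$ is not served, then $z$ is open and has recorded every retired edge $vy$ with $y\in N(z)$.
\item[(I3)] Each iteration adds at most $T$ records to each pair.
\end{enumerate}

The \emph{core step} is as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:push} in $G$ to the messages of the open vertices, with $W=\lambda nd$.
\item Each light open vertex learns, by an exchange as in Section~\ref{sec:threshold}, the core edges among its non-full neighbors in $A$. It records those that are retired in step 4.
\item Color $V$ at random with $c_1=\lceil T\delta/w\rceil$ colors, and independently with $c_2=\lceil s/T\rceil$ colors. Job $(i,j)$ contains the words held by the core from the messages of open vertices with first color $i$. It also contains $N(v)$ for every thin $v\in A$ with second color $j$. Gather the jobs.
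\item Retire the core edges whose endpoints are both thin and non-full.
\end{enumerate}

Each phase ends with a \emph{closing step}, which shrinks $Z$.
\begin{enumerate}
\item Let $F_Z$ be the set of edges of $G$ with an open endpoint. Compute clusters and cores for $F_Z$, with the current $\delta$, and apply Lemma~\ref{lem:collect} to $\Gamma=G'\cup F_Z$.
\item Call an open vertex $z$ \emph{ready} if it is an unmarked core vertex and $\deg_X(z)\ge\deg(z)/2$.
\item In each core, color $V$ at random with $c_1=\lceil\lambda s/T\rceil$ colors, and independently with $c_2=\lceil n/T\rceil$ colors. Consider the ready $z\in A$ with first color $i$ and the vertices $v$ with second color $j$. Job $(i,j)$ contains the messages of these $z$, the edges of $E_A$ at these $v$, and the records of these pairs $(z,v)$. Gather the jobs.
\item Remove the ready vertices from $Z$.
\end{enumerate}

After the last phase, every vertex sends its outgoing edges in $G'$ to all its neighbors in $G$.

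\subsection{Analysis}\label{sec:pairan}

\subsubsection{Correctness}

Let a core step retire $vy$, and let $z$ be an open common neighbor of $v$ and $y$. If $z$ is heavy, then one job contains $M(z)$ and $N(v)$, so $(z,v)$ is served, and likewise $(z,y)$. If $z$ is light, it records $vy$. So (I2) is preserved. A light vertex has fewer than $\lambda n/\theta\le T$ non-full neighbors in $A$, and $v$ lies in only one core. This gives (I3).

In the closing step, $\Gamma$ has at most $2nd$ edges by (I1). Let $z$ be ready and let $(z,v)$ be unserved. For $y\in N(z)\cap N(v)$, the edge $vy$ is either retired or in $G'$. In the first case it is recorded, by (I2). In the second it is in $E_A$, by Lemma~\ref{lem:collect}(c). So the job of $(z,v)$ serves this pair, and $z$ may leave $Z$.

To prove (I1), we bound the total degree of the open vertices that are not ready. Those with more than half of their edges leaving their cluster contribute at most $4\eta|F_Z|\le4\eta nd$. All the others have $\deg(z)\le2\deg_X(z)$. Among them, those with $\deg_X(z)<\delta$ contribute at most $2\delta n$. The rest are marked or lie in a cluster without a core. A cluster $X$ has at most $\delta$ such vertices, each of degree at most $2|X|$, so they contribute at most $2\delta n$. The total is at most $4\eta nd+4\delta n\le nd/2$, as the next phase requires.

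At the end, each open $z$ learns all edges of $G'$ between its neighbors. By (I2), it then serves its remaining pairs itself.

\subsubsection{Round complexity}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
By~\eqref{eq:few} and~\eqref{eq:fat}, a core step leaves at most $3\eta\,\vol(X)$ core edges, so Lemma~\ref{lem:peel} applies. All steps other than the gathering of jobs take $\tO(T)$ rounds, so it suffices to check the hypotheses of Lemma~\ref{lem:gather}.

In a core step, each core vertex holds $\tO(\lambda n)=\tO(T\delta)$ words. Since $T\delta\ge n\ge w$ and $s\ge T$, there are at most $4s\delta/w$ jobs. By (I1), \eqref{eq:fat} and Lemma~\ref{lem:chernoff}, a job has size
\[
O\Bigl(\frac{\lambda nd}{c_1}+\lambda n\log n+\frac{sw}{c_2}\Bigr)=\tO(Tw).
\]

In a closing step we use Lemma~\ref{lem:gather} with $w=\delta$. We have $s\le c_1c_2\le4s$. By (I3), each pair has $\tO(T)$ records. A ready vertex has $\deg(z)<4t(z)\delta$, and $\lambda\le T$, so each slot holds $\tO(T\delta)$ items. The ready vertices of a core have total degree at most $4s\delta$. Hence the messages and the edges of $E_A$ in one job have size
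\[
O\Bigl(\frac{\lambda s\delta}{c_1}+\lambda n\log n+\frac{nd}{c_2}\Bigr)=\tO(T\delta).
\]
For the records, fix a first color. The ready vertices of that color form $O(s\delta/c_1+n\log n)$ pairs. Each $v$ occurs in $O(s/c_1+\log n)=O(T)$ of them, because the core has at most $s$ vertices. So each second color receives
\[
O\Bigl(\frac{s\delta}{c_1c_2}+\frac{n\log n}{c_2}+T\log n\Bigr)=\tO(\delta)
\]
of these pairs, with $\tO(T\delta)$ records in total.
\end{proof}

We now have all the parts of the main theorem.

\ththreshold*
\begin{proof}
By Section~\ref{sec:threshold}, we may assume that $H$ has an induced paw and $\tau\in\{2,5/2\}$.

If $\tau=2$, Lemma~\ref{lem:paw} gives a dominating vertex $x$ and a vertex $v$ that together cover all edges of $H$. A node that knows $N(x)$ and $N(x)\cap N(v)$ therefore knows the whole copy. So Lemma~\ref{lem:pair} with $\lambda=1$ lists $H$ in $\tO(\sqrt n)$ rounds.

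If $\tau=5/2$, we run the algorithm of Section~\ref{sec:threshold} with $T=n^{3/5}$, and change step 4. Let $M(x)$ consist of the neighbors of $x$ in $G'$ and the core edges that $x$ has learned in the exchanges of this iteration. There are at most $n/\delta$ cores. By Lemma~\ref{lem:collect}(a), the number of these edges is at most
\[
\frac n\delta\Bigl(\frac{\deg(x)}\theta\Bigr)^2\le\frac{n^2}{T^3}\deg(x)=n^{1/5}\deg(x).
\]
We solve the pair problem on $G'$ with these messages and $\lambda=O(n^{1/5})$, in $\tO(n^{3/5})$ rounds. Then we retire \emph{all} core edges with thin and unmarked endpoints. At most $4\eta\,\vol(X)$ core edges remain, so Lemma~\ref{lem:peel} applies.

Consider a copy in $G'$ that contains a retired edge $ab$ and was not found in step 3. By Lemma~\ref{lem:correct}, it has an induced paw $a,b,x,y$ with $x$ light. So $ab$ is in $M(x)$. By Lemma~\ref{lem:paw}, $x$ is dominating in the copy, and all its other edges contain $x$ or a certain vertex $v$. The node that serves $(x,v)$ finds the copy.
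\end{proof}

\section{Lower bounds}\label{sec:lower}

The three bounds rest on one principle: a node must receive about one bit for each random edge that it outputs. This argument was used for cliques in~\cite{IL,PRS,FGKO}. The matchings in part (ii) are adapted from the constructions for $4$-cycles in~\cite{DKO,EFFKO}.

\thlower*
\begin{proof}
In each part we use a random network that is connected with probability $1-o(1)$. Given an algorithm with $r$ rounds, we fix its coins so that it succeeds with probability $2/3-o(1)$ on this network.

Suppose that certain candidate edges are present independently with probability $1/2$, and that the output of some party takes at most $2^k$ values. Say that an output \emph{names} the candidate edges in its copies. A union bound gives
\begin{equation}\label{eq:guess}
\Pr[\text{the output names at least $m$ candidate edges, all present}]\le2^{k-m}.
\end{equation}

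(i) Let all pairs be candidates. With probability $1-o(1)$ there are $\Omega(n^p)$ copies of $H$, and then in a successful run some node outputs $\Omega(n^{p-1})$ of them. By linear programming duality, the edges of $H$ have nonnegative weights $u_e$ of total $\tau$ that sum to at most $1$ at each vertex. Finner's inequality~\cite{Finner} states that, for such weights and independent $\xi_1,\dots,\xi_p$, nonnegative functions $\phi_e$ of the variables in $e$ satisfy $\mathbb E\prod_e\phi_e^{u_e}\le\prod_e(\mathbb E\phi_e)^{u_e}$. Take the $\xi_i$ uniform in $V$, and each $\phi_e$ the indicator of a given set of $m$ edges. It follows that this set contains at most $n^p(2m/n^2)^\tau$ copies of $H$. So the node names $m=\Omega(n^{2-1/\tau})$ edges.

The output of a node is determined by its neighborhood and the messages it receives, which amount to $k=O(n+rn\log n)$ bits. By~\eqref{eq:guess} and a union bound over the nodes, $k\ge m-O(\log n)$. The claim follows, since $\tau>1$.

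(ii) Let $ab,xy$ be edges of $H$ on four distinct vertices, such that $ax,by$ are not edges. Replace these four vertices by classes $\{a_i\},\{b_j\},\{x_j\},\{y_i\}$ of size $N=\lfloor(n-p+4)/4\rfloor$ each. Keep the other vertices of $H$ and the edges among them. Join each of them to the whole class of each of its neighbors among $a,b,x,y$. If $ay$ is an edge of $H$, add the matching $\{a_iy_i\}$, and if $bx$ is an edge, add the matching $\{b_jx_j\}$. Up to three leaves at $a_1$ bring the number of nodes to $n$. The candidate edges are all $a_ib_j$, which belong to Alice, and all $x_jy_i$, which belong to Bob.

Bob simulates the nodes $x_j$ and $y_i$, and Alice simulates the rest. There are $O(N)$ edges between the two sides. So once a party's own candidates are fixed, its output is determined by $k=O(rN\log n)$ bits. With probability $1-o(1)$ there are at least $N^2/5$ pairs $(i,j)$ for which both $a_ib_j$ and $x_jy_i$ are present. Each gives a copy of $H$ containing these two edges. In a successful run one party outputs half of these copies, and so names at least $N^2/10$ edges of the other. By~\eqref{eq:guess}, $k=\Omega(N^2)$, which gives $r=\Omega(n/\log n)$.

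(iii) Use the same network for edges $ab,xy$ at distance at least three. It has no matchings. Now Alice simulates the nodes $a_i,b_j$ and all their neighbors, and Bob simulates the rest. None of Alice's nodes is adjacent to a node $x_j$ or $y_i$. So only $O(1)$ edges join the two sides, and $k=O(r\log n)$.

Every present edge of Alice forms a copy of $H$ with every present edge of Bob. If Alice fails to name some present edge of Bob, then Bob must output all these copies through that edge, and so he names all present edges of Alice. With probability $1-o(1)$ each party has at least $N^2/4$ present edges. By~\eqref{eq:guess}, $k=\Omega(N^2)$, which gives $r=\Omega(n^2/\log n)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the randomized round complexity of listing any fixed connected pattern in CONGEST, up to polylogarithmic factors. For threshold graphs, the bound forced by a random dense network can be achieved on every network. For all other patterns, a single cut gives the tight bound.

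The polylogarithmic gaps in Theorems~\ref{th:threshold} and~\ref{th:linear} remain. It would also be interesting to obtain the same exponents deterministically, as is known for cliques~\cite{CLV}. Finally, one can ask for a similar classification for induced copies, where a node must also certify that certain edges are absent.

\end{document}
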